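\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\title{Relatively hyperbolic graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 3$, we list the finite graphs whose braid group on $n$ particles is relatively hyperbolic, with no restriction on the peripheral subgroups. This answers a question of Genevois for three or more particles. For two particles, we prove a general obstruction and settle the cases of complete and complete bipartite graphs.
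\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a \emph{graph}, by which we mean a compact and connected one-dimensional CW-complex. Denote by $C_n(\Gamma)$ the space of ordered $n$-tuples of distinct points of $\Gamma$, and by $UC_n(\Gamma)$ its quotient by the symmetric group. The \emph{braid group} $B_n(\Gamma)$ is the fundamental group of $UC_n(\Gamma)$. We call a group \emph{relatively hyperbolic} if it is hyperbolic relative to a finite collection of proper subgroups.

Genevois \cite{Gen} classified the graph braid groups which are hyperbolic, and those which are hyperbolic relative to abelian subgroups. For arbitrary peripheral subgroups he gave a sufficient condition when $n=2$, and asked for a characterisation \cite[Question 5.7]{Gen}. Berlyne \cite{Ber} then found criteria for splitting as a free product, and showed that peripheral subgroups need not be braid groups of subgraphs. An and Oh \cite{AO} classified the graph braid groups quasi-isometric to free groups and extended Berlyne's example to infinite families. They describe the general problem as largely open.

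We solve this problem for all $n\geq 3$. A vertex $v$ is \emph{essential} if it has degree at least three, and a \emph{branch} at $v$ is a connected component of the topological space $\Gamma\setminus\{v\}$. A tree is \emph{linear} if its essential vertices lie on a single arc. Vertices of degree two are ignored. Without essential vertices $B_n(\Gamma)$ is cyclic, so we exclude this case. The main role is played by the following condition.
\begin{itemize}
\item[$(F_n)$] The graph $\Gamma$ has a leaf or a loop, or some essential vertex has at least $n-1$ branches which are trees.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a graph with at least one essential vertex.
\begin{itemize}
\item The group $B_3(\Gamma)$ is relatively hyperbolic if and only if $(F_3)$ holds; or some branch at an essential vertex is a linear tree; or $\Gamma$ has exactly three essential vertices; or $\Gamma$ is obtained from $K_4$ by replacing each of two adjacent edges with one or more parallel edges.
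\item The group $B_4(\Gamma)$ is relatively hyperbolic if and only if $(F_4)$ holds or $\Gamma$ has exactly two essential vertices.
\item For $n\geq 5$, the group $B_n(\Gamma)$ is relatively hyperbolic if and only if $(F_n)$ holds.
\end{itemize}
\end{thm}

Condition $(F_n)$ produces an infinite cyclic free factor. So, with enough particles, free products are the only source of relative hyperbolicity.

\begin{cor}\label{cor:ends}
Let $\Gamma$ be a graph with an essential vertex. Assume that $n\geq5$, or that $n=4$ and $\Gamma$ has at least three essential vertices. If $(F_n)$ holds, then $B_n(\Gamma)\simeq H\ast\mathbb Z$ for some group $H$. Otherwise, $B_n(\Gamma)$ is one-ended.
\end{cor}

In this range, the corollary answers \cite[Question 5.5]{Gen}. It also answers Berlyne's question \cite{Ber} of whether a graph braid group can be a free product without having a free factor $\mathbb Z$.

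For two particles we do not obtain a full classification. We prove the following obstruction, where the \emph{pentagonal prism} is the graph made of two pentagons and five edges joining corresponding vertices.

\begin{thm}\label{thm:two}
Let $\Gamma$ be a $3$-connected simple graph. If $\Gamma$ contains a subdivision of the pentagonal prism, of $K_7$, or of $K_{5,5}$, then $B_2(\Gamma)$ is not relatively hyperbolic.
\end{thm}

The prism is planar and cubic. By \cite{RS}, it follows that the $3$-connected simple graphs whose group $B_2$ is relatively hyperbolic have uniformly bounded treewidth. We also settle the two families left open in \cite[Section 4.3]{Gen}.

\begin{thm}\label{thm:complete}
For $m\geq3$, the group $B_2(K_m)$ is relatively hyperbolic if and only if $m\leq 6$. For $2\leq p\leq q$, the group $B_2(K_{p,q})$ is relatively hyperbolic if and only if $p\leq 4$.
\end{thm}

To exclude relative hyperbolicity, we start from direct products and enlarge peripheral subgroups along infinite intersections. This strategy comes from the theory of thick groups of Behrstock, Dru\c{t}u and Mosher \cite{BDM}; unions of products in two-particle configuration spaces are studied in \cite{Ber,AO}. To establish relative hyperbolicity, we build explicit malnormal families of subcomplexes and apply a criterion of Genevois \cite{SpecialRH}.

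\section{Preliminaries}

\subsection{Configuration spaces of graphs}

A \emph{cycle} is an embedded circle. An \emph{open subgraph} is a connected open subset $U\subset\Gamma$ containing an essential vertex. The essential vertices cut $U$ into intervals. Those having both ends at essential vertices of $U$ are the \emph{inner edges} of $U$, and the others are its \emph{legs}. We write $S_u$ for an open star centred at the essential vertex $u$. The lengths of legs never matter, and we adjust them freely.

For disjoint $U,U'\subset\Gamma$, we regard $UC_k(U)\times UC_l(U')$ as a subspace of $UC_{k+l}(\Gamma)$, and we write $U'$ for $UC_1(U')$. If $\ell$ is a leg of $U$, then $UC_n(U;\ell)$ denotes the set of configurations in $U$ with at least one particle on $\ell$. It retracts onto $UC_{n-1}(U')\times\{q\}$, where $q\in\ell$ and $U'$ is $U$ with $\ell$ shortened.

The following facts are standard, and have obvious analogues for ordered configurations. For the first two, see \cite{Abr,CW} and \cite[Sections 3 and 4.1]{Gen}. For the third, see \cite{Abr,Ghr,Ber}.

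\begin{fact}\label{fact:basic}
\begin{itemize}
\item[(i)] Graph braid groups are torsion-free. If $U_1,\ldots,U_r$ are disjoint connected subgraphs, possibly points, then $\prod UC_{k_i}(U_i)$ is $\pi_1$-injective in $UC_{k_1+\cdots+k_r}(\Gamma)$.
\item[(ii)] For $U$ connected, $B_k(U)\neq1$ if and only if $k\geq1$ and $U$ contains a cycle, or $k\geq2$ and $U$ contains an essential vertex.
\item[(iii)] Let $p\in U$. Up to homotopy, $UC_n(U)$ is a graph of spaces whose vertex spaces are the components of $UC_n(U\setminus\{p\})$ and of $UC_{n-1}(U\setminus\{p\})\times\{p\}$. Each component of the second kind is the origin of one edge for every direction at $p$. The edge space is a copy of this component, attached by pushing the particle at $p$ in that direction.
\end{itemize}
\end{fact}

We refer to (iii) as \emph{cutting at $p$}. When $p$ has degree two, the components of the second kind can simply be treated as edge spaces.

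\subsection{Parabolic subspaces}

Let $X$ be a connected configuration space, and suppose that $\pi_1(X)$ is hyperbolic relative to a collection $\mathcal H$. The non-trivial conjugates of the members of $\mathcal H$ are the \emph{peripheral subgroups}. As $\pi_1(X)$ is torsion-free, they are self-normalising, two distinct ones intersect trivially, and every $\mathbb Z^2$ lies in one of them \cite{Osin}. In particular, an element commuting with a non-trivial element of a peripheral subgroup $P$ belongs to $P$. A path from $z$ to $z'$ \emph{carries} peripheral subgroups of $\pi_1(X,z)$ to peripheral subgroups of $\pi_1(X,z')$, and a loop $g$ carries $P$ to $g^{-1}Pg$.

\begin{definition}
A path-connected subspace $Z\subset X$ is \emph{essential} if the image of $\pi_1(Z,z)$ in $\pi_1(X,z)$ is non-trivial. It is \emph{parabolic} if, in addition, this image lies in a peripheral subgroup, which we denote by $P_z(Z)$. Two parabolic subspaces $Z,Z'$ \emph{agree} at $z\in Z\cap Z'$ if $P_z(Z)=P_z(Z')$.
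\end{definition}

A path in $Z$ from $z$ to $z'$ carries $P_z(Z)$ to $P_{z'}(Z)$. So agreement at $z$ extends to the whole path-component of $z$ in $Z\cap Z'$. An essential subspace of a parabolic subspace is parabolic, and the two agree.

\begin{lemma}\label{lem:rules}
\begin{itemize}
\item[(i)] If $P_z(Z)$ and $P_z(Z')$ contain commuting non-trivial elements, then $Z$ and $Z'$ agree at $z$. In particular, they agree along every essential component of $Z\cap Z'$.
\item[(ii)] A $\pi_1$-injective product $Z_1\times Z_2\subset X$ is parabolic if both factors are essential, or if one factor is parabolic.
\item[(iii)] Let a path-connected subspace $Z$ be covered by parabolic open subsets, or by parabolic subcomplexes. If they agree wherever they meet, then $Z$ is parabolic and agrees with all of them.
\item[(iv)] A connected graph of spaces in $X$ with parabolic vertex spaces and essential edge spaces is parabolic.
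\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from the above properties of $\mathbb Z^2$ and of commuting elements. In (iii), each $z\in Z$ receives a well-defined peripheral subgroup $P_z$, and paths in $Z$ carry these subgroups to one another. Thus $\pi_1(Z,z)$ normalises $P_z$, and so lies in it. Item (iv) is proved in the same way, since the subgroups match across each edge space by (i).
\end{proof}

We use this lemma constantly. A special case of (ii) is \emph{sliding}: if $UC_k(U)\times\{q\}$ is parabolic and $\alpha$ is an arc through $q$ disjoint from $U$, then $UC_k(U)\times\alpha$ is parabolic. To show that $\pi_1(X)$ is not relatively hyperbolic, it suffices to show that $X$ is parabolic for every $\mathcal H$.

\subsection{Special colorings}

Let $X$ be a compact connected nonpositively curved cube complex. A \emph{special coloring} \cite[Section 2.3]{Gen} labels the oriented hyperplanes by the generators of a right-angled Artin group $A$ and their inverses, compatibly with orientations. Edges leaving a common vertex must have distinct labels, and must span a square exactly when their colors are adjacent, i.e., are distinct commuting generators. In this situation $X$ is special, and reading labels embeds $\pi_1(X)$ into $A$. Cancelling or commuting letters in the word read along a path gives the word of a homotopic path.

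Call a non-contractible edge-loop $\gamma$ \emph{taut} if it has minimal length in its free homotopy class. Its word is then cyclically reduced, so every color of $\gamma$ occurs in every loop freely homotopic to $\gamma$. Two paths are \emph{independent} if they have the same origin and each color of one is adjacent to each color of the other. A \emph{strip} $(\gamma,\delta,\gamma')$ consists of a taut loop $\gamma$, a possibly empty path $\delta$ independent of $\gamma$, and the parallel copy $\gamma'$ of $\gamma$ at the end of $\delta$.

\begin{thm}[\cite{SpecialRH}]\label{thm:Gen}
The fundamental group of a compact special cube complex is hyperbolic relative to a finite collection of subgroups if and only if these subgroups are convex-cocompact, they form an almost malnormal collection, and every abelian subgroup which is not virtually cyclic is conjugate into one of them.
\end{thm}

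\begin{lemma}\label{lem:criterion}
Let $X$ be as above, with a special coloring, and let $\mathcal Y$ be a finite family of connected locally convex subcomplexes, at least two of which are not simply connected. Assume that:
\begin{itemize}
\item[(a)] if $(\gamma,\delta,\gamma')$ is a strip with $\gamma\subset Y\in\mathcal Y$ and $\gamma'\subset Y'\in\mathcal Y$, then $Y=Y'$ and $\delta$ is homotopic into $Y$ relative to its endpoints;
\item[(b)] if $\alpha,\beta$ are independent non-contractible loops, then $\alpha$ is freely homotopic into a member of $\mathcal Y$.
\end{itemize}
Then $\pi_1(X)$ is hyperbolic relative to the groups $\pi_1(Y)$, $Y\in\mathcal Y$, and these subgroups are proper.
\end{lemma}

\begin{proof}
The subgroups are convex-cocompact. Suppose that $g\neq1$ stabilises lifts $\widetilde Y$ and $\widetilde Y'$ in the universal cover. The projection of $\widetilde Y'$ onto $\widetilde Y$ is convex and $g$-invariant, so it contains a combinatorial axis of $g$ \cite{Hag}. Join a vertex of this axis to its projection onto $\widetilde Y'$ by a geodesic. The hyperplanes crossing the geodesic separate $\widetilde Y$ from $\widetilde Y'$, and those crossing the axis cross both, so the two families are transverse. In $X$ we obtain a strip as in (a), whence $\widetilde Y=\widetilde Y'$. So the collection is malnormal. Having two non-trivial members, it consists of proper subgroups.

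Let $E$ be a non-cyclic abelian subgroup. We argue as in \cite[Section 4.3]{Gen}. Change the basepoint so that some $g\in E\setminus\{1\}$ is cyclically reduced. By the centraliser theorem of Servatius \cite{Ser}, there is $h\in A$ such that $E\leq\langle h\rangle\times\Lambda$, where $\Lambda$ is generated by the colors adjacent to all colors of $h$, and $g$ has a non-trivial first coordinate. Some element of $E$ has a non-trivial second coordinate. If $xy\in E$ with $x\in\langle h\rangle$ and $y\in\Lambda$, then all powers of $x$ and of $y$ are read along paths from the basepoint. Since $X$ is finite, some positive powers are loops. We get independent non-contractible loops $\alpha\in\langle h\rangle$ and $\beta\in\Lambda$. By (b), $\alpha$ lies in a conjugate of some $\pi_1(Y)$. It commutes with $E$, so $E$ lies in this conjugate by malnormality. Theorem~\ref{thm:Gen} applies.
\end{proof}

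We will apply this lemma to ordered configuration spaces. This is harmless, since relative hyperbolicity is a quasi-isometry invariant \cite{Dru}.

\section{Obstructions to relative hyperbolicity}\label{sec:no}

In this section, $n\geq3$ and $\Gamma$ satisfies none of the conditions of Theorem~\ref{thm:main}. We fix a collection relative to which $B_n(\Gamma)$ is hyperbolic, and say that an open subgraph $U$ is \emph{parabolic} if $UC_n(U)$ is. Our aim is to show that $\Gamma$ is parabolic.

Since $\Gamma$ has no leaf and no loop, every branch $K$ at a vertex $v$ contains an essential vertex, and $K\cup\{v\}$ contains a cycle.

\subsection{Reduction to stars}

\begin{lemma}\label{lem:cut}
Let $U$ be an open subgraph and $p\in U$.
\begin{itemize}
\item[(i)] If $U\setminus\{p\}$ is connected and parabolic, then $U$ is parabolic.
\item[(ii)] Suppose that $p$ has degree two and separates $U$ into parabolic open subgraphs $U_1,U_2$. Then $U$ is parabolic if $n\geq4$; or if some $U_i$ contains a cycle; or if $n=3$ and $UC_3(U;\ell)$ is parabolic for some leg $\ell$.
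\end{itemize}
\end{lemma}

\begin{proof}
Cut at $p$. In (i), the edge groups are copies of $B_{n-1}(U\setminus\{p\})\neq1$, and all vertex groups are conjugate into $B_n(U\setminus\{p\})$. So Lemma~\ref{lem:rules}(iv) applies.

In (ii), the vertex groups are the $B_k(U_1)\times B_{n-k}(U_2)$. For $2\leq k\leq n-2$, both factors are non-trivial. For the other values of $k$, one factor is a non-trivial subgroup of a conjugate of some $B_n(U_i)$. So all vertex spaces are parabolic. The edge groups $B_k(U_1)\times B_{n-1-k}(U_2)$ are non-trivial, unless $n=3$ and $U_1,U_2$ are trees.

In this last case, place the three particles next to $p$. Then $B_3(U)$ is generated by $B_3(U_1)$ and $B_3(U_2)$. Say $\ell\subset U_1$, and slide the particle on the side of $U_1$ out to $\ell$. The other two particles can then braid non-trivially in $U_1$, and also in $U_2$. So the group of $UC_3(U;\ell)$ meets both $B_3(U_1)$ and $B_3(U_2)$ non-trivially, and all three lie in one peripheral subgroup.
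\end{proof}

Given a multiset $m$ of legs of $S_u$ with $|m|\leq n$, let $Q(m)$ be the set of configurations in $S_u$ having, on each leg, at least as many particles as $m$ prescribes. This is a connected open subset of $UC_n(S_u)$. It retracts onto a copy of $UC_{n-|m|}(S_u)$ with $|m|$ particles parked at the ends of the legs. So it is essential exactly when $|m|\leq n-2$. Moreover $Q(m)\cap Q(m')=Q(m\vee m')$, where $m\vee m'$ is the smallest multiset containing $m$ and $m'$.

\subsection{At least four particles}

\begin{prop}\label{prop:four}
If $n\geq4$, then $\Gamma$ is parabolic.
\end{prop}

\begin{proof}
We begin with the stars.

\begin{claim}\label{claim:star}
The star $S_v$ is parabolic, unless $n=4$ and $\Gamma\setminus\{v\}$ is a tree.
\end{claim}

Call $m$ \emph{heavy} if it is a single leg leading to a branch with a cycle, or if it consists of two legs, possibly equal, leading to the same branch and this branch is a tree. Denote the branch by $K(m)$. A configuration in $S_v$ has at least $n-1$ particles on the legs, and at most $n-2$ branches are trees. So the sets $Q(m)$, $m$ heavy, cover $UC_n(S_v)$.

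Let $m$ be heavy and $z\in Q(m)$. The $|m|$ outermost particles designated by $m$ can perform a non-trivial braid $\beta(m)$ in $K(m)$, away from a smaller star containing the remaining $n-|m|\geq2$ particles. By Lemma~\ref{lem:rules}(ii), $Q(m)$ is parabolic and $\beta(m)\in P_z(Q(m))$.

It remains to check that $Q(m)$ and $Q(m')$ agree at some point of the connected set $Q(m\vee m')$. This is clear if $|m\vee m'|\leq n-2$. If $K(m)\neq K(m')$, then $\beta(m)$ and $\beta(m')$ commute, which also suffices. Otherwise, $K=K(m)=K(m')$ is a tree and $|m\vee m'|\in\{3,4\}$. The value $4$ reduces to smaller values, by passing through a multiset made of one leg of $m$ and one leg of $m'$. We are left with $|m\vee m'|=3$ and $n=4$. Place the fourth particle at $v$. As $\Gamma\setminus\{v\}\neq K$, this particle can travel around a cycle of $\Gamma\setminus K$. The resulting braid commutes with $\beta(m)$ and $\beta(m')$, so it lies in both peripheral subgroups. The claim follows from Lemma~\ref{lem:rules}(iii).

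\medskip
If all stars are parabolic, then so is $\Gamma$: cut $\Gamma$ at the midpoints of all its edges, and glue back using Lemma~\ref{lem:cut}. Otherwise, $n=4$ and $K=\Gamma\setminus\{v\}$ is a tree for some $v$. By assumption $K$ has at least two essential vertices, so at least two of them carry two legs of $K$ each. Hence $\Gamma\setminus\{u\}$ contains a cycle for every essential $u\in K$, and $S_u$ is parabolic by Claim~\ref{claim:star}. By Lemma~\ref{lem:cut}, $K$ is parabolic, and then so is $\Gamma$.
\end{proof}

\subsection{Three particles}

From now on $n=3$. For distinct legs $i,j$ of $S_u$, write $i\approx j$ if $Q(i)$ and $Q(j)$ are parabolic and agree along $Q(ij)$. Since $Q(ijk)\neq\emptyset$, the relations $i\approx j$ and $j\approx k$ imply $i\approx k$ for distinct $i,j,k$. If all pairs of legs are related, then $S_u$ is parabolic by Lemma~\ref{lem:rules}(iii).

An open subgraph $U$ \emph{has parabolic legs} if it has at least one leg and $UC_3(U;\ell)$ is parabolic for every leg $\ell$. By Lemma~\ref{lem:rules}(ii), this holds when $\Gamma\setminus U$ is connected and contains a cycle.

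\begin{lemma}\label{lem:assemble}
Let $U$ be an open subgraph such that $UC_3(U;\ell)$ is parabolic for some leg $\ell$. If $S_u$ is parabolic for every essential $u\in U$, then $U$ is parabolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}(i), we may cut inner edges and assume that $U$ is a tree. We induct on the number of essential vertices. Cut an inner edge, getting $U_1\supset\ell$ and $U_2$. Then $U_1$ satisfies the hypothesis. So does $U_2$, since a particle on its new leg can slide through $U_1$ to $\ell$. Lemma~\ref{lem:cut}(ii) concludes.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $U$ be an open subgraph with parabolic legs which contains a cycle, and let $u\in U$ be essential. Suppose that every component of $U\setminus\{u\}$ contains a leg of $U$, and that two arcs of $U$ meeting only at $u$ join $u$ to the ends of two distinct legs. Then $S_u$ is parabolic.
\end{lemma}

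\begin{proof}
Each $Q(i)$ is parabolic, by sliding a particle to a leg of $U$. Suppose that the two arcs leave $u$ along $i,j$ and end on $\ell,\ell'$. Let $z$ have one particle on $i$, one on $j$ and one at $u$. Move the first two particles along the arcs, reaching a configuration $z'$. Moving the particle on $i$ first shows that this motion carries $P_z(Q(i))$ to $P_{z'}(UC_3(U;\ell))$. Moving the other one first gives a homotopic path, which carries $P_z(Q(j))$ to $P_{z'}(UC_3(U;\ell'))$. The two subgroups at $z'$ coincide, because the third particle can travel around a cycle of $U$. So $i\approx j$.

Given another leg $k$ of $S_u$, follow an arc leaving $u$ along $k$ towards the end of a leg of $U$. If it meets one of the two arcs, continue along that arc from the first meeting point. The result forms, with one of the original arcs, a pair to which the previous paragraph applies. So $k\approx i$ or $k\approx j$.
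\end{proof}

The next lemma explains the appearance of linear trees in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:tree}
An open subgraph $T$ which is a non-linear tree and has parabolic legs is parabolic.
\end{lemma}

\begin{proof}
Cut $T$ at a point of degree two, and let $H$ be a side containing an essential vertex. The space $R(H)=UC_2(H)\times(T\setminus H)$ is parabolic, by sliding the last particle to a leg of $T$. If $H\subset H'$, then $R(H)$ and $R(H')$ agree along their intersection, which is connected and essential.

Let $u$ be essential. Cutting on the leg $i$ of $S_u$ gives a side $H_i\ni u$ and a side $H_i'$. Then $Q(i)$ is parabolic and agrees with $R(H_i)$. Call $i$ \emph{inner} if $H_i'$ contains an essential vertex. For $k\neq i$ we have $H_i'\subset H_k$. Therefore:
\begin{equation}\label{eq:agree}
\text{if $i$ is inner and $k\neq i$, then $Q(k)$ agrees with $R(H_i')$.}
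\end{equation}
This holds along their connected intersection, where two particles are far out on $i$ and one is on $k$.

Let $i$ be inner, let $j,k$ be two other legs, and let $z\in Q(ijk)$. Define a loop $a(i;k,j)$ at $z$ in three steps. The particle on $j$ moves onto $i$; the particle on $k$ moves onto $j$; the first particle moves onto $k$. This loop stays in $Q(i)$. Its three steps take place in $Q(k)$, $R(H_i')$ and $Q(j)$ respectively. By \eqref{eq:agree}, it carries $P_z(Q(k))$ to $P_z(Q(j))$.

Since $T$ is not linear, some vertex $u$ has three inner legs $1,2,3$. Fix $z\in Q(123)$, put $P_i=P_z(Q(i))$, and set
\[a_1=a(1;3,2),\qquad a_2=a(2;1,3),\qquad a_3=a(3;2,1).\]
Each $a_i$ lies in $P_i$. The loop $g=a_1a_2a_3$ successively carries
\[P_3\mapsto P_2\mapsto P_2\mapsto P_1\qquad\text{and}\qquad P_1\mapsto P_1\mapsto P_3\mapsto P_3.\]
If $g=1$, then $P_1=P_3$. If $g\neq1$, then $g^2$ is a non-trivial element of $P_1\cap P_3$, and again $P_1=P_3$. So $1\approx3$. For any other leg $k$, the loop $a(1;3,k)$ lies in the subgroup of $Q(1)$, which is that of $Q(3)$, and carries it to the subgroup of $Q(k)$. Hence $k\approx3$, and $S_u$ is parabolic.

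We now propagate. Suppose that $S_u$ is parabolic and that an inner edge $e$ joins $u$ to $v$. Let both stars contain $e$, and cut $e$ to get sides $H\ni v$ and $H'\ni u$. The space $UC_3(S_u)$ agrees with $R(H')$, since their intersection is connected and essential. It agrees with $R(H)$ by \eqref{eq:agree} at $u$. In the star $S_v$, the set $Q(e)$ agrees with $R(H)$. Passing through configurations with three particles on $e$, we see that $Q(e)$ agrees with $UC_3(S_u)$, and hence with $R(H')$. By \eqref{eq:agree} at $v$, it follows that $e\approx j$ for every other leg $j$ of $S_v$. So $S_v$ is parabolic.

Thus all stars of $T$ are parabolic, and Lemma~\ref{lem:assemble} concludes.
\end{proof}

Call an edge $e$ of $\Gamma$ \emph{good} if the complement of its closure is connected and contains a cycle. Let $T_e$ be a small open neighbourhood of this closure. Then $UC_2(T_e)\times(\Gamma\setminus T_e)$ is parabolic.

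\begin{lemma}\label{lem:good}
Let $T$ be an open subgraph which is a tree, has an inner edge, and all of whose inner edges are good. Then $UC_2(T)\times\{q\}$ is parabolic for every $q\notin T$. In particular, $T$ has parabolic legs.
\end{lemma}

\begin{proof}
Keep one particle at $q$. Cutting an inner edge $e$ gives trees $T_1,T_2$ with $B_2(T)=B_2(T_1)\ast B_2(T_2)$. Each factor lies in a peripheral subgroup, either by induction or because it lies in $B_2(T_e)$. Each factor meets $B_2(T_e)$ non-trivially. So both lie in the same peripheral subgroup.
\end{proof}

\begin{prop}\label{prop:three}
If $n=3$, then $\Gamma$ is parabolic.
\end{prop}

\begin{proof}
Recall our assumptions: each essential vertex has at most one branch which is a tree, and such a branch is not linear.

\medskip\noindent\textbf{Case 1: $\Gamma$ contains two disjoint cycles.} The essential vertices can then be partitioned into two sets, each spanning a connected subgraph with a cycle. Cutting the edges between the two sets gives open subgraphs $U_1,U_2$ with parabolic legs. By Lemmas~\ref{lem:assemble} and~\ref{lem:cut}, it suffices to show that every star $S_u$ is parabolic.

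Suppose first that $u$ is not a cut vertex. If $\Gamma$ has no cut vertex, Lemma~\ref{lem:cyclic} applies to the $U_i$ containing $u$, the two arcs being given by Menger's theorem. Otherwise, choose a cut vertex $v$ in the block of $u$, and let $K$ be the branch at $v$ containing $u$. Its complement is connected and contains a cycle, so $K$ has parabolic legs. If $K$ is a tree, apply Lemma~\ref{lem:tree}. If not, apply Lemma~\ref{lem:cyclic} with two arcs from $u$ to $v$ in the block.

Suppose next that $u$ is a cut vertex all of whose branches contain cycles. The subgroup of $Q(i)$ contains the braid in which the particle on $i$ travels around a cycle of its branch. For legs $i,j$ leading to different branches, these braids commute, so $i\approx j$. By transitivity, $S_u$ is parabolic.

Suppose finally that $u$ is a cut vertex and that a branch $K$ at $u$ is a tree. Then $K$ has parabolic legs, so it is parabolic by Lemma~\ref{lem:tree}. Put $W=K\cup S_u$. The legs $j$ of $W$ lead to branches with cycles, so the sets $W_j=UC_3(W;j)$ are parabolic. Let $W_0$ be the set of configurations in $W$ with at least two particles in $K$. Cutting at $u$ expresses $W_0$ as a graph of spaces with vertex space $UC_3(K)$, all other vertex and edge spaces being parallel copies of $UC_2(K)$. So $W_0$ is parabolic. The open sets $W_0$ and $W_j$ cover $UC_3(W)$. Their pairwise intersections are connected and essential: $W_0\cap W_j=UC_2(K)\times j$, while in $W_j\cap W_{j'}$ the third particle can travel around a cycle of $W$. Hence $W$ is parabolic, and so is $S_u$.

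\medskip\noindent\textbf{Case 2: $\Gamma$ does not contain two disjoint cycles.} Then $\Gamma$ has no cut vertex, since a branch with a cycle would be disjoint from another cycle. It has at least four vertices, all of degree at least three. By a theorem of Lov\'asz \cite{Lov} (see also \cite[Theorem 3.1]{KKY}), a multigraph of minimum degree at least three without two disjoint cycles is one of the following:
\begin{itemize}
\item a graph with a vertex $v$ such that $\Gamma\setminus\{v\}$ is a forest;
\item a wheel, whose spokes may be multiple;
\item $K_5$;
\item $K_{3,m}$, with any number of edges added between the three vertices $a,b,c$ of the first class.
\end{itemize}

In the first case, $K=\Gamma\setminus\{v\}$ is a non-linear tree. At least three of its essential vertices carry two legs each, so all its inner edges are good. By Lemmas~\ref{lem:good}, \ref{lem:tree} and~\ref{lem:cut}(i), $\Gamma$ is parabolic.

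In the second case, let $o$ be the hub and $U=\Gamma\setminus\{o\}$. Either the rim has length at least four, or it has length three and all three spokes are multiple, since the other wheels appear in Theorem~\ref{thm:main}. So all rim edges are good. Keep one particle at $o$, and cut the rim once to get a tree $T$. By Lemma~\ref{lem:good}, $B_2(T)$ lies in a peripheral subgroup $P$. The group $B_2(U)$ is generated by $B_2(T)$ and by a generator $t$ of the braid group of the rim. In the braid $t^2$, the two particles travel side by side once around the rim. This loop passes successively through the spaces $UC_2(T_e)\times\{o\}$, and consecutive ones agree because they share some $UC_2(S_u)\times\{o\}$. So $t^2$ normalises $P$. Hence $t^2\in P$, and then $t\in P$. Thus $U$ has parabolic legs, and Lemmas~\ref{lem:cyclic}, \ref{lem:assemble} and~\ref{lem:cut}(i) show that $\Gamma$ is parabolic.

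In the last two cases, it suffices to find a non-linear spanning tree made of good edges, and to apply Lemmas~\ref{lem:good}, \ref{lem:tree} and~\ref{lem:cut}(i). All edges of $K_5$ are good. In the fourth case, suppose that all edges of $K_{3,m}$ are good. Then a spanning tree of $K_{3,m}$ containing a vertex joined to $a,b,c$ will do. This covers $m\geq3$. If $m=2$, all edges of $K_{3,2}$ are good unless two of $a,b,c$ are non-adjacent, in which case $\Gamma$ is a wheel. If $m=1$ and two of $a,b,c$ are non-adjacent, we are in the first case. Otherwise, $ab$, $bc$ and $ca$ are all multiple, since the remaining graphs appear in Theorem~\ref{thm:main}. The three edges of $K_{3,1}$ are then good.
\end{proof}

\section{Peripheral structures}\label{sec:yes}

We now prove that the conditions of Theorem~\ref{thm:main} are sufficient.

\subsection{Free products}

For leaves and loops, the following lemma is essentially contained in Berlyne's criteria \cite{Ber}.

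\begin{lemma}\label{lem:free}
If $n\geq2$, $\Gamma$ has an essential vertex and $(F_n)$ holds, then $B_n(\Gamma)\simeq H\ast\mathbb Z$ for some $H$. In particular, $B_n(\Gamma)$ is relatively hyperbolic.
\end{lemma}

\begin{proof}
Some essential vertex $v$ has a branch which is an interval, or $n-1$ branches which are trees. Either way, some component $Z$ of $UC_{n-1}(\Gamma\setminus\{v\})$ is simply connected. Cut at $v$. The edges at the vertex $Z\times\{v\}$ have trivial groups, so it suffices to show that one of them is non-separating. If two directions at $v$ lead to the same branch, the corresponding edges are parallel. Otherwise there are at least three branches. Exchanging two particles in a tripod centred at $v$ then traces an embedded hexagon through $Z\times\{v\}$ in the underlying graph.
\end{proof}

\subsection{The exceptional graphs}

We use \'Swi\k{a}tkowski's cube complex \cite{Swi}, in its ordered form \cite[Theorem 2.3]{Lut}. Let $V\subset\Gamma$ be a finite set containing all essential vertices and no leaf. In this subsection, \emph{vertices} are the points of $V$ and \emph{edges} are the components of $\Gamma\setminus V$; there will be no loops. A $0$-cell of $X_n$ places $n$ labelled particles on vertices and edges, with at most one particle per vertex, and records their order along each edge. A $1$-cell is a \emph{move at a vertex $v$}: a particle passes between $v$ and the near end of an adjacent edge. Moves of distinct particles at distinct vertices span cubes. The complex $X_n$ is compact, nonpositively curved and homotopy equivalent to $C_n(\Gamma)$. (Allowing points of degree two in $V$ changes nothing in the construction.)

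Color a move by its particle and its half-edge, and declare two colors adjacent if they have distinct particles and distinct vertices. This is a special coloring.

\begin{prop}\label{prop:theta}
If $\Gamma$ consists of two vertices $u,v$ joined by at least three edges, then $B_4(\Gamma)$ is relatively hyperbolic.
\end{prop}

\begin{proof}
Take $V=\{u,v\}$. For a set $I$ of two particles, let $Y(I)\subset X_4$ be the locally convex subcomplex corresponding to $C_2(S_u)\times C_2(S_v)$, with the particles of $I$ on the side of $u$. Its moves are those of $I$ at $u$ and those of the other two particles at $v$.

A non-contractible loop using only one vertex moves at least two particles. Hence two independent non-contractible loops lie in a common $Y(I)$. For the same reason, the colors of a taut loop $\gamma\subset Y(I)$ determine $I$. If a non-empty path $\delta$ is independent of $\gamma$, then $\gamma$ uses one vertex, and $\delta$ moves the two remaining particles at the other vertex. So $\delta\subset Y(I)$. Lemma~\ref{lem:criterion} applies.
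\end{proof}

All the three-particle exceptions come from a single construction. Let $\mathcal L$ be a non-empty family of disjoint arcs or points of $\Gamma$. We require that each $L\in\mathcal L$ be a union of essential vertices and edges, and that no edge outside $L$ have both ends in $L$. The union $N(L)$ of $L$ and the adjacent edges is then a tree. We also require:
\begin{itemize}
\item[$(\dagger)$] for every cycle $C$, each component $K$ of $\Gamma\setminus C$ is a tree, and its essential vertices, if any, lie on an arc or point contained in $K\cap L$ for some $L\in\mathcal L$.
\end{itemize}
Choose a particle $s$, and call the other two particles $a,b$ the \emph{pair}. A configuration is \emph{admissible} for $(L,s)$ if $a$, $b$ and some vertex of $L$ lie in one component of $N(L)\setminus\{s\}$. Let $Y(L,s)\subset X_3$ be the subcomplex spanned by the admissible $0$-cells.

\begin{prop}\label{prop:arcs}
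The group $\pi_1(X_3)$ is hyperbolic relative to the fundamental groups of the components of the complexes $Y(L,s)$, and these subgroups are proper.
\end{prop}

\begin{proof}
A move of $a$ or $b$ preserves admissibility exactly when it takes place at a vertex of $L$. In a cube, at most one direction moves $s$, and we may perform that move first. It follows that $Y(L,s)$ is locally convex. For each $s$ it has a non-simply connected component, in which the pair braids around a vertex of $L$.

We record a consequence of $(\dagger)$. Let $\Sigma$ be the trajectory of $s$ along a non-contractible loop moving only $s$, and let $K$ be a component of $\Gamma\setminus\Sigma$ containing an essential vertex. Then $K$ is a tree, and exactly one $L\in\mathcal L$ has vertices in $K$. Let $K_0\subset K$ be the union of these vertices and the adjacent edges. The tree $K$ is obtained from $K_0$ by prolonging legs. So a motion of the pair in $K$ can be pulled back into $K_0$, by erasing the moves at vertices of degree two. With the pair in $K_0$ and $s$ on $\Sigma$, all configurations are admissible.

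This proves condition (b) of Lemma~\ref{lem:criterion}. Indeed, one of two independent non-contractible loops moves a single particle $s$. The other takes place in a forest, so it moves both remaining particles in one tree $K$ with an essential vertex. Both loops can then be homotoped into $Y(L,s)$.

\begin{claim}\label{claim:moving}
The set of particles moved by a taut loop $\gamma\subset Y(L,s)$ is $\{s\}$, $\{a,b\}$ or $\{a,b,s\}$.
\end{claim}

Suppose that $b$ does not move. At all times the segment $[a,b]$ of the tree $N(L)$ avoids $s$, and it leaves $b$ in a fixed direction. Sliding $a$ along this segment to a fixed point close to $b$ is a free homotopy to a loop moving only $s$. As $\gamma$ is taut, it does not move $a$. The claim follows by symmetry.

\medskip
To prove (a), consider a strip $(\gamma,\delta,\gamma')$ with $\gamma\subset Y(L,s)$ and $\gamma'\subset Y(L',s')$. The loops $\gamma,\gamma'$ have the same colors. We must show that $(L,s)=(L',s')$ and that $\delta$ is homotopic into $Y(L,s)$.

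\emph{One particle moves.} Then $s=s'$ by Claim~\ref{claim:moving}. By admissibility, the segment $[a,b]$ avoids the trajectory $\Sigma$ of $s$. Let $K$ be the component of $\Gamma\setminus\Sigma$ containing it. Since $s$ never cuts the pair off from all vertices of $L$, there are two possibilities. Either $K$ lies in an edge of $L$ with both ends in $\Sigma$; then $\delta$ is empty and $L'=L$. Or $K$ contains a vertex of $L$, and $a,b\in K_0$. In the latter case the same holds at the end of $\delta$, for $L'$. So $L'=L$, and $\delta$ can be pulled back into $K_0$.

\emph{Two particles move.} Again $s=s'$. The pair moves at vertices of both $L$ and $L'$, so $L=L'$. The trajectories of $a$ and $b$ share a vertex $u\in L$, for otherwise $\gamma$ would be a product of two one-particle loops in a tree. The path $\delta$ moves only $s$. At each of its $0$-cells the moves of $\gamma$ can be performed, so $a$ and $b$ are joined to $u$ in $N(L)\setminus\{s\}$. Hence $\delta\subset Y(L,s)$.

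\emph{Three particles move.} Now $\delta$ is empty and $\gamma=\gamma'$. Some particle $m$ belongs to both pairs, so $L=L'$. Suppose that $s\neq s'$. Then all three particles stay in $N(L)$. Let $\rho:N(L)\to L$ be the retraction collapsing the edges outside $L$.

Assume that $\rho(s)=\rho(s')$ at some $0$-cell of $\gamma$. This common value is a vertex $u$. If one of $s,s'$ sat at $u$, the other would be cut off from all vertices of $L$, contradicting admissibility. So both lie on edges outside $L$ adjacent to $u$, and neither can ever move. This is a contradiction. Thus $\rho(s)\neq\rho(s')$ all along $\gamma$.

By admissibility, $s$ does not separate $m$ from $s'$, and $s'$ does not separate $m$ from $s$. We can therefore slide $m$ to the midpoint of $[\rho(s),\rho(s')]$, and then slide $s,s'$ to $\rho(s),\rho(s')$, without collision and continuously along $\gamma$. This homotopes $\gamma$ into the configuration space of an arc, whose components are contractible. This contradiction shows that $s=s'$, and Lemma~\ref{lem:criterion} applies.
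\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Propositions~\ref{prop:four} and~\ref{prop:three}. For sufficiency, Lemma~\ref{lem:free} allows us to assume that $\Gamma$ has no leaf and no loop and that $(F_n)$ fails. The case $n=4$ is Proposition~\ref{prop:theta}. Let $n=3$.

If $\Gamma$ has three essential vertices, let $\mathcal L$ consist of these three points. Every cycle contains at least two of them, so $(\dagger)$ holds and Proposition~\ref{prop:arcs} applies.

Suppose that $\Gamma$ is $K_4$ on the vertices $o,p,q,r$, with only $op$ and $oq$ possibly multiple. Add the midpoint of $pq$ to $V$, and let $\mathcal L$ consist of $\{o\}$ and the arc $prq$. The only cycle avoiding $o$ is the triangle $pqr$, and every cycle through $o$ contains $p$ or $q$. So $(\dagger)$ holds again.

Finally, suppose that a branch $K$ at $v$ is a linear tree. Apply Proposition~\ref{prop:arcs} to the abstract tree $K$, with $L$ the arc spanned by its essential vertices; here $(\dagger)$ is vacuous. By Bowditch's definition \cite{Bow}, $M=\pi_1(C_3(K))$ acts on a connected fine hyperbolic graph $\Omega$, with finitely many orbits of edges, trivial edge stabilisers and no global fixed point. Each peripheral subgroup fixes a vertex.

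Cutting at $v$ decomposes $\pi_1(C_3(\Gamma))$ as a graph of groups with $M$ as a vertex group. An edge space incident to $C_3(K)$ has one particle $s$ parked at the end of a leg, so it lies in $Y(L,s)$. Its group therefore fixes a vertex of $\Omega$. We conclude by a standard combination argument, as in \cite{Dah}. In the Bass--Serre tree, replace each vertex of type $M$ with a copy of $\Omega$, and equivariantly attach each incident edge to a vertex fixed by its stabiliser. Then collapse all edges of the tree. The result is a union of copies of $\Omega$ glued along vertices in a tree pattern, so it is fine and hyperbolic. The group $\pi_1(C_3(\Gamma))$ acts on it with finitely many orbits of edges, trivial edge stabilisers and no global fixed point. Hence this group is relatively hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The first assertion is Lemma~\ref{lem:free}. By Stallings' theorem, a non-trivial finitely generated torsion-free group which is not one-ended is $\mathbb Z$ or a non-trivial free product. Such a group is relatively hyperbolic, so Theorem~\ref{thm:main} gives the second assertion.
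\end{proof}

\begin{ex}
Let $n\geq3$. For $m\geq4$, the group $B_n(K_m)$ is relatively hyperbolic only when $(n,m)=(3,4)$. For $p,q\geq3$, the group $B_n(K_{p,q})$ is never relatively hyperbolic. The examples in the arXiv version of \cite{Gen} list $B_2(K_7)$, $B_3(K_6)$ and $B_3(K_{3,3})$ as toral relatively hyperbolic. These are slips: each of these groups contains $\mathbb F_2\times\mathbb Z$, and is excluded by \cite[Theorem 1.3]{Gen} itself.
\end{ex}

\section{Two particles}

For a simple graph $\Delta$, let $D(\Delta)\subset\Delta\times\Delta$ be the union of the products of two disjoint closed cells. It is a deformation retract of $C_2(\Delta)$ \cite{Abr}. It has a special coloring by pairs (particle, edge), two colors being adjacent when the particles are distinct and the edges are disjoint. In this section, $\Delta-v$ is the subgraph spanned by the vertices other than $v$.

Until the end of the proof of Theorem~\ref{thm:two}, we fix a collection relative to which $\pi_1(C_2(\Gamma))$ is hyperbolic.

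\begin{lemma}\label{lem:seeds}
If $\Delta\subset\Gamma$ is homeomorphic to $K_7$, to $K_{5,5}$ or to the pentagonal prism, then $C_2(\Delta)$ is parabolic.
\end{lemma}

\begin{proof}
Give $\Delta$ its unsubdivided structure. The second projection makes $D(\Delta)$ a graph of spaces over $\Delta$, with vertex spaces $(\Delta-v)\times\{v\}$ and edge spaces $\Delta-u-v$. The latter are connected and contain cycles. So it suffices to show that each $(\Delta-v)\times\{v\}$ is parabolic.

For $K_7$, cover $\Delta-v$ by its copies of $K_4$. For $K_{5,5}$, cover it by its copies of $K_{3,3}$. Each copy is disjoint from a cycle through $v$, so it gives a parabolic subspace. Two copies containing a given cell are linked by a chain of copies containing that cell, in which one vertex is exchanged at each step. Consecutive copies intersect in a triangle or in $K_{2,3}$. So the copies agree wherever they meet, and Lemma~\ref{lem:rules}(iii) applies.

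For the prism, call $\{t_i,b_i\}$, $i\in\mathbb Z/5$, the $i$-th column, where the $t_i$ and the $b_i$ form the two pentagons. For an interval $I\subset\mathbb Z/5$, let $\Delta_I$ be the subgraph spanned by its columns. For $|I|\in\{2,3\}$, the product $\Pi(I)=\Delta_I\times\Delta_{I^c}$ is parabolic. If $I\subset I'$, then $\Pi(I)\cap\Pi(I')$ is connected and essential. For $i\neq j$, the intervals of size two or three containing $i$ but not $j$ are linked by inclusions. So $Y=\bigcup\Pi(I)$ is parabolic. It consists of the cells whose two factors occupy disjoint sets of columns.

The torus $\Theta$, product of the top and bottom pentagons, is parabolic. The intersection $Y\cap\Theta$ is connected, and contains a loop in which both particles turn once. So $Y$ and $\Theta$ agree along it. Now $(\Delta-b_0)\times\{b_0\}$ is the union of the ladder $\Delta_{\{1,2,3,4\}}\times\{b_0\}\subset Y$ and of a pentagon contained in $\Theta$. Hence it is parabolic. The other vertices are handled by symmetry.
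\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Delta_0$ be the given subdivision. No two points meet all the cycles of $\Delta_0$. Choose a maximal subgraph $\Delta\supset\Delta_0$ of $\Gamma$ which is a subdivision of a $3$-connected simple graph and such that $C_2(\Delta)$ is parabolic. We show that $\Delta=\Gamma$, by adding arcs as in \cite{BG}. A \emph{side} of $\Delta$ is a closed edge of its unsubdivided structure. A \emph{bridge} is a component of $\Gamma\setminus\Delta$.

Suppose that a bridge is attached at two points $u,v$ lying on no common side. Join them by an arc $f$ through the bridge. With $u,v$ added as vertices and $f$ as a single edge, $\Delta\cup f$ is simple and $3$-connected. The complex $D(\Delta\cup f)$ is obtained from $D(\Delta)$ by attaching $f\times(\Delta-u-v)$ and its mirror image. The graph $\Delta-u-v$ is connected and contains a cycle. So $D(\Delta\cup f)$ is parabolic by Lemma~\ref{lem:rules}(iv), contradicting maximality.

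Suppose next that the attachments of some bridge do not all lie on one side. By the previous paragraph, they include three pairwise adjacent essential vertices $a,b,c$ of $\Delta$. The bridge contains a tripod with centre $w$ ending at $a,b,c$. Its union $\Delta'$ with $\Delta$, unsubdivided, is simple and $3$-connected. The space $\Delta\times\{w\}$ is covered by the $(\Delta-x)\times\{w\}$, $x\in\{a,b,c\}$. These are parabolic, by sliding $w$ to $x$, and their pairwise intersections are connected and essential. So $\Delta\times\{w\}$ is parabolic, as is its mirror image. Together with $D(\Delta)$, they are the vertex spaces of a decomposition of $D(\Delta')$ whose edge spaces are copies of the graphs $\Delta-x$. Thus $D(\Delta')$ is parabolic, again a contradiction.

So every bridge is attached within one side. The two ends of a side then separate its interior, and the bridges attached within it, from the rest of $\Gamma$. Since $\Gamma$ is simple and $3$-connected, there are no bridges.
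\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The negative assertions follow from Theorem~\ref{thm:two}. By \cite{Gen}, $B_2(K_m)$ for $m\leq5$ and $B_2(K_{p,q})$ for $p\leq3$ are hyperbolic, and $B_2(K_6)$ is hyperbolic relative to copies of $\mathbb Z^2$. It remains to consider $\Gamma=K_{4,q}$ with $q\geq4$. Let $A$ and $W$ be its two classes, with $|A|=4$. For a two-element set $I\subset A$, let $\Gamma_I$ be the subgraph spanned by $I\cup W$, and put
\[Y(I)=D(\Gamma)\cap(\Gamma_I\times\Gamma_{A\setminus I}).\]
This subcomplex is connected, locally convex and not simply connected. We check the conditions of Lemma~\ref{lem:criterion}.

Every cycle contains at least two vertices of $A$. Hence two independent non-contractible loops lie in a common $Y(I)$, which is (b). Let $(\gamma,\delta,\gamma')$ be a strip with $\gamma\subset Y(I)$ and $\gamma'\subset Y(I')$. If $\gamma$ moves one particle, say the first, then its trajectory meets $A$ exactly in $I$. So $I=I'$, and $\delta$ moves the second particle inside $\Gamma_{A\setminus I}$. If $\gamma$ moves both particles, then $\delta$ is empty and $\gamma\subset Y(I)\cap Y(I')$. For $I\neq I'$ this intersection is either discrete, or confines the two particles to the stars of two distinct vertices of $A$. In the second case it is contractible, by moving each particle to the centre of its star. So $I=I'$, which proves (a).
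\end{proof}

\section{Open questions}

Theorems~\ref{thm:two} and~\ref{thm:complete} leave part of Genevois' question unanswered.

\begin{question}
Which graphs have a relatively hyperbolic braid group on two particles? Is this property algorithmically decidable?
\end{question}

Our obstruction uses only malnormality, and gives no metric information.

\begin{question}
If $B_n(\Gamma)$ is not relatively hyperbolic, is it thick in the sense of \cite{BDM}? Is the order of thickness bounded independently of $n$ and $\Gamma$?
\end{question}

\end{document}
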